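\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Span}{\operatorname{Span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Boundedness of $(\epsilon,n)$-Complements for Projective Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

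\begin{abstract}
For $\epsilon>0$, we prove that projective $(\epsilon,\Rr)$-complementary pairs of fixed dimension have bounded $(\epsilon,n)$-complements if and only if a bounded multiple of $-K_X$ attains the anticanonical Iitaka dimension. The varieties need not be of Fano type, and the coefficients are arbitrary. This extends the projective case of a theorem of Chen and Han from surfaces to all dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex.

A complement replaces an arbitrary Calabi--Yau boundary by one of controlled index. Birkar \cite{Bir19} bounded the index of log canonical complements on Fano type varieties, and the restrictions on the coefficients were later relaxed in \cite{HLS19,Sho20}. Such a complement may be much more singular than the given pair. Shokurov \cite{Sho04} conjectured that this loss is avoidable: $\epsilon$-lc pairs should have complements of bounded index which are $\epsilon$-lc for the same $\epsilon$.

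After earlier work of Birkar \cite{Bir04}, Chen and Han proved this for surfaces with DCC coefficients, including surfaces which are not of Fano type. For projective surfaces and $\epsilon>0$ their result reads as follows. The terminology is recalled in Section \ref{sec:prelim}.

\begin{thm}[{\cite[Theorem 1.6]{CH21}}]\label{thm:CH}
Fix $\epsilon>0$, positive integers $p,M$, and a DCC set $\Gamma\subseteq[0,1]$. There is a multiple $n$ of $p$ with the following property. Let $(X,B)$ be a projective $(\epsilon,\Rr)$-complementary surface pair with coefficients in $\Gamma$, such that all fibers of the minimal elliptic fibrations of the minimal resolution of $X$ have multiplicity at most $M$. Then $(X,B)$ has an $(\epsilon,n)$-complement $B^+$. One can take $B^+\ge B$ when
\begin{equation}\label{eq:span}
\Span_{\Qq_{\ge0}}\big((\bar\Gamma\cup\{\epsilon\})\setminus\Qq\big)\cap(\Qq\setminus\{0\})=\emptyset .
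\end{equation}
\end{thm}

Rational elliptic surfaces show that the bound on multiplicities cannot be dropped \cite[Example 1.7]{CH21}. In higher dimensions it is not enough to bound the multiple fibers in codimension one, see Example \ref{ex:codim2}. We use the following condition instead.

\begin{defn}
Let $m$ be a positive integer. A normal projective variety $X$ satisfies $(\mathrm I_m)$ if $|-mK_X|$ is not empty and the image of the associated rational map has dimension $\kappa(-K_X)$.
\end{defn}

Our main result holds in every dimension and for all coefficients.

\begin{thm}\label{thm:main}
Fix positive integers $d,m,p$ and a real number $\epsilon>0$. There is an integer $N=N(d,m,p,\epsilon)$ with the following property.

Let $(X,B)$ be a projective pair such that
\begin{enumerate}
\item $\dim X=d$,
\item $(X,B)$ is $(\epsilon,\Rr)$-complementary, and
\item $X$ satisfies $(\mathrm I_m)$.
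\end{enumerate}
Then $(X,B)$ has an $(\epsilon,n)$-complement for some $n\le N$ divisible by $p$.
\end{thm}

For DCC coefficients we obtain the full conclusion of Theorem \ref{thm:CH}.

\begin{thm}\label{thm:dcc}
Fix in addition a DCC set $\Gamma\subseteq[0,1]$. There is a multiple $n=n(d,m,p,\epsilon,\Gamma)$ of $p$ such that every pair as in Theorem \ref{thm:main} with coefficients in $\Gamma$ has an $(\epsilon,n)$-complement $B^+$. If \eqref{eq:span} holds, one can take $B^+\ge B$.
\end{thm}

Neither proof uses abundance or termination of flips. The recent effective Iitaka theorem of Hu, Liu and Shen \cite{HuLS26} shows that condition (3) cannot be weakened. That theorem is used only for the implication (2)$\Rightarrow$(3) below.

\begin{cor}\label{cor:iff}
Fix $d$ and $\epsilon>0$, and let $\mathcal P$ be a set of $d$-dimensional projective $(\epsilon,\Rr)$-complementary pairs. The following are equivalent.
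\begin{enumerate}
\item There is $N$ such that each $(X,B)\in\mathcal P$ has an $(\epsilon,n)$-complement with $n\le N$.
\item There is $n$ such that for each $(X,B)\in\mathcal P$ some klt pair $(X,\Omega)$ satisfies $n(K_X+\Omega)\sim0$.
\item There is $m$ such that $X$ satisfies $(\mathrm I_m)$ for each $(X,B)\in\mathcal P$.
\end{enumerate}
\end{cor}

Thus one klt complement of bounded index on $X$ yields bounded $\epsilon$-lc complements for all $(\epsilon,\Rr)$-complementary boundaries on $X$. Combined with Theorem \ref{thm:CH}, the corollary also shows that the surfaces considered there satisfy $(\mathrm I_m)$ for some $m=m(\epsilon,M)$.

\begin{rem}
If $\kappa(-K_X)=d$, then $X$ is of Fano type and $(\mathrm I_m)$ holds for a bounded $m$ by \cite{Bir21}. Bounded $(\epsilon,n)$-complements with DCC coefficients are known in this case, by Filipazzi--Moraga \cite{FM20} when $\bar\Gamma\subseteq\Qq$ and by Chen--Xue \cite{CX22} in general. The case $\kappa(-K_X)=0$ of our theorems is immediate. Our concern is the range $0<\kappa(-K_X)<d$, where we know of no earlier result that keeps $\epsilon$ in dimension at least three.

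Outside the Fano type case, log canonical complements were bounded for threefolds in \cite{CHX24}, and for surfaces with general coefficients in \cite{Zen23}. For Fano type contractions, bounded klt complements were constructed over curves \cite{Bir23}, over surfaces \cite{Che24}, and recently over any base \cite{OAI26}. These results do not preserve $\epsilon$.
\end{rem}

\begin{rem}
Chen and Han also treat surfaces over a closed point of a base of positive dimension. We do not prove the analogous statement in higher dimensions. It is stated as Problem \ref{prob:relative}.
\end{rem}

\textit{Structure of the paper.} Section \ref{sec:sketch} describes the argument, and Section \ref{sec:prelim} collects the tools. Section \ref{sec:model} bounds the anticanonical model of $X$. Section \ref{sec:monomial} reduces the problem to finitely many linear ones. The main results are proved in Section \ref{sec:proofs}. Section \ref{sec:examples} contains two examples and an open problem.

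\section{Sketch of the proof of Theorem \ref{thm:main}}\label{sec:sketch}

Let $\Delta$ be an $(\epsilon,\Rr)$-complement of $(X,B)$, and let $(W,L)$ be the polarized anticanonical model of $X$. Calabi--Yau boundaries on $X$ correspond to effective divisors $G\sim_\Rr L$, and their log discrepancies are affine functions of $G$. So we may work on $W$, although $X\dashrightarrow W$ is only a rational map. Passing to the base of a fibration is also the strategy of \cite{CHX24} for log canonical complements.

The first task is to bound $W$. We show that the log discrepancies of every Calabi--Yau boundary on $X$ are at most a fixed multiple of those of $\Delta$ in absolute value (Proposition \ref{prop:compare}). By adjunction this bounds the $\alpha$-invariant of $L$ from below, while $(\mathrm I_m)$ bounds the volume of $L$ from below. As in Jiang's theorem on Fano varieties \cite{Jia20}, these two bounds control the singularities of $W$. Here they also control the multiplicities of the fibers.

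The second task is to round $G$ without losing $\epsilon$. It suffices to treat one divisor $E$ over $X$ at a time, provided that the index $n$ does not depend on $E$. We replace the small components of $G$ by monomials in the generators of a Cox ring, chosen to have minimal order along $E$. This merges them into boundedly many real numbers, as Chen and Han do for points on a curve in the proof of \cite[Theorem 1.9]{CH21}. Diophantine approximation then changes the small log discrepancies by less than $\frac1{2n}$. The new ones lie in $\frac1n\Zz$, so for suitable $n$ they cannot drop below $\epsilon$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pairs and complements}

We follow \cite{KM98}. Let $X$ be a normal projective variety. Prime divisors over $X$ include those on $X$. If $K_X+B$ is $\Rr$-Cartier, $a(E,X,B)$ denotes the log discrepancy, whatever the coefficients of $B$. We call $(X,B)$ a \emph{pair} if $B\ge0$, and \emph{$\epsilon$-lc} if $a(E,X,B)\ge\epsilon$ for all $E$ over $X$. We write $|N|_\Rr$ and $|N|_\Qq$ for the sets of effective divisors that are $\Rr$-linearly and $\Qq$-linearly equivalent to $N$. Vectors are measured in the maximum norm.

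\begin{defn}[{\cite{CH21}}]
Let $\epsilon>0$. An \emph{$(\epsilon,\Rr)$-complement} of a pair $(X,B)$ is a divisor $\Delta\in|-K_X|_\Rr$ such that $\Delta\ge B$ and $(X,\Delta)$ is $\epsilon$-lc. If one exists, $(X,B)$ is \emph{$(\epsilon,\Rr)$-complementary}, and in particular $\lfloor B\rfloor=0$. An \emph{$(\epsilon,n)$-complement} of such a pair is a divisor $B^+$ such that $(X,B^+)$ is $\epsilon$-lc, $n(K_X+B^+)\sim0$ and $nB^+\ge\lfloor(n+1)B\rfloor$.
\end{defn}

\begin{lem}\label{lem:rational}
Every $\Delta\in|-K_X|_\Rr$ is a convex combination of members of $|-K_X|_\Qq$. If $(X,\Delta)$ is klt and $\theta>0$, there is $\Delta_0\in|-K_X|_\Qq$ such that
$$|a(E,X,\Delta_0)-a(E,X,\Delta)|\le\theta\,a(E,X,\Delta)\quad\text{for all }E.$$
\end{lem}

\begin{proof}
Write $\Delta=-K_X+\sum t_i\dv g_i$. The vectors $(t_i)$ for which the right-hand side is effective form a rational polyhedron. Each of its points is a convex combination of nearby rational points of the polyhedron. If $(X,\Delta)$ is klt, a log resolution shows that $|\ord_Eg_i|/a(E,X,\Delta)$ is bounded as $E$ varies. This gives the second claim.
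\end{proof}

\begin{lem}\label{lem:one}
Let $0<\epsilon<1$, let $n\ge\frac1{1-\epsilon}$ be an integer, and let $Q\ge0$ be a Weil divisor on $X$. Suppose that for each $E$ over $X$ there is $B_E$ with
$$nB_E\in|-nK_X|,\qquad nB_E\ge Q,\qquad a(E,X,B_E)\ge\epsilon .$$
Then a single divisor $B^+$ has these properties for all $E$.
\end{lem}

\begin{proof}
The members $nB'\ge Q$ of $|-nK_X|$ form a linear system. On a suitable resolution the crepant pullback of $B'$ is $F+\frac1nH'$, where $F$ is fixed with snc support and $H'$ runs through a free linear system. By assumption the coefficients of $F$ are at most $1-\epsilon$. For general $H'$, the divisor $F+\frac1nH'$ has snc support and coefficients at most $1-\epsilon$. Hence all its log discrepancies are at least $\epsilon$.
\end{proof}

\subsection{Quoted results}

\begin{thm}[Birkar]\label{thm:birkar}
Fix a positive integer $e$ and real numbers $\delta,v>0$. Consider $e$-dimensional projective $\delta$-lc pairs $(V,\Theta)$.
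\begin{enumerate}
\item {\rm\cite[Corollary 1.2]{Bir21}} The varieties $V$ for which $K_V+\Theta\sim_\Rr0$ and $\Theta$ is big form a bounded family.
\item {\rm\cite[Theorems 1.6, 1.7]{Bir23}} The rationally connected $V$ for which $K_V+\Theta\sim_\Rr0$ are bounded up to isomorphism in codimension one.
\item {\rm\cite[Theorem 1.8]{Bir21}} There is $t=t(e,\delta,v)>0$ such that, if $A$ is very ample, $A^e\le v$ and $A-\Theta$ is pseudo-effective, then $(V,\Theta+tM)$ is lc for all $M\in|A|_\Rr$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{MW21}}]\label{thm:MW}
Let $(X,\Delta)$ be a projective klt pair with rational coefficients and $K_X+\Delta\equiv0$. There is a finite cover $\nu\colon F\times Y\to X$, \'etale in codimension one, such that $F$ is rationally connected, $Y$ is klt with $K_Y\equiv0$, and $\nu^*\Delta$ is the pullback of a divisor $\Delta_F$ on $F$.
\end{thm}

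\begin{thm}[{\cite[Theorem 0.2]{Amb04}}]\label{thm:ambro}
Let $f\colon Y\to T$ be a contraction of smooth projective varieties. Let $B_Y$ be a $\Qq$-divisor with snc support and coefficients less than $1$, such that $K_Y+B_Y\sim_\Qq0$ and $f_*\Oo_Y(\lceil-B_Y\rceil)$ has rank one. Then on some resolution $T'\to T$ there are $\Qq$-divisors $B'$ and $M'$ such that $M'$ is nef, $K_{T'}+B'+M'\sim_\Qq0$, and for every prime divisor $P$ over $T'$,
$$a(P,T',B')=\min\{a(E,Y,B_Y)/k\mid \ord_E|_{\Cc(T)}=k\ord_P,\ k>0\}.$$
\end{thm}

\subsection{Bounded varieties}

Given a very ample divisor $A$ on a variety of dimension $e$, we put $\deg N=N\cdot A^{e-1}$.

\begin{lem}\label{lem:order}
Fix $e,\delta,v$. There is $C$ with the following property. Let $(V,\Theta)$ be a projective $\delta$-lc pair of dimension $e$ with $K_V+\Theta\sim_\Rr0$, and let $A$ be very ample with $A^e\le v$. Then $\deg(-K_V)\le C$, and for every $\Rr$-Cartier divisor $N=\sum n_PP$ and every $E$ over $V$,
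$$|\ord_EN|\le C\,a(E,V,\Theta)\sum|n_P|\deg P.$$
\end{lem}

\begin{proof}
Adjunction on a general curve section gives $\deg(-K_V)\le(e-1)v+2$. In the embedding by $A$, a prime divisor $P$ is cut out set-theoretically by cones of degree $\deg P$. So some member of $|(\deg P)A|$ contains $P$. It follows that $kA-\Theta$ is $\Rr$-linearly equivalent to an effective divisor for a bounded $k$. It also follows that $-M\le N\le M$ for some $M\in|(\sum|n_P|\deg P)A|_\Rr$. Now apply Theorem \ref{thm:birkar}(3) to $kA$.
\end{proof}

Given prime divisors $D_1,\dots,D_s$ and $x\in\Rr^s$, we write $D(x)=\sum x_iD_i$. We call $D(x)$ a \emph{monomial} if $x\in\Zz_{\ge0}^s$. The next lemma is a standard consequence of boundedness. See \cite[Chapter 1]{ADHL15} for Cox rings.

\begin{lem}\label{lem:cox}
Let $V$ be a $\Qq$-factorial variety as in Theorem \ref{thm:birkar}(1). There are a very ample divisor $A$ and distinct prime divisors $D_1,\dots,D_s$ on $V$ with the following properties, where all bounds depend only on $e$ and $\delta$.
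\begin{enumerate}
\item The numbers $A^e$, $s$ and $\deg D_i$ are bounded, and there are finitely many possibilities for the lattice $\Lambda=\{x\in\Zz^s\mid D(x)\sim0\}$.
\item Every complete linear system of Weil divisors on $V$ is spanned by the monomials it contains.
\item The Cartier indices of all Weil divisors on $V$ are bounded.
\end{enumerate}
\end{lem}

\begin{proof}
The anticanonical model of $V$ is a $\delta$-lc Fano variety. These are bounded, so $-kK$ is very ample on it for a fixed $k\ge2$ (cf.\ \cite[Lemma 2.24]{Bir19}). Hence $|-kK_V|$ defines a birational map and has a member $Q$ with $(V,Q/k)$ klt. The pairs $(V,Q)$ are bounded by Theorem \ref{thm:birkar}(1).

By Noetherian induction it suffices to consider a family of such pairs over an irreducible base in which our fibers are dense, and to prove (1) and (2) over a dense open set. We may shrink the base and pass to finite covers. The geometric generic fiber is then a klt Calabi--Yau pair with big boundary, so its Cox ring is finitely generated \cite[Corollary 1.3.2]{BCHM10}. Choose homogeneous generators which define distinct prime divisors $D_i$, and spread them out, together with a resolution.

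The fibers of the resolution are rationally connected, so their Picard groups equal $H^2(\cdot,\Zz)$. Dividing by the exceptional divisors, we see that specialization identifies the class group of the geometric generic fiber with that of each closed fiber $V_t$. This proves (1).

On the geometric generic fiber, the spectrum of the Cox ring is normal. It contains the universal torsor over the smooth locus as an open set whose complement has codimension at least two. Spread out the ring and this open immersion. After shrinking the base, both properties hold on each closed fiber. The specialized ring is therefore the ring of functions on the universal torsor over the smooth locus of $V_t$, which is the Cox ring of $V_t$. This proves (2).

By (2), $\Cl(V)=\Zz^s/\Lambda$. Given a point of $V$, consider the subgroup generated by those $D_i$ which miss it. Its elements are Cartier at that point. By (2) it contains all free Cartier classes, so it has finite index because $V$ is $\Qq$-factorial. By (1) this index takes finitely many values, and (3) follows.
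\end{proof}

We will use (2) in the following form: for every prime divisor $P$ on $V$ and every valuation $v$ of $\Cc(V)$,
\begin{equation}\label{eq:monomial}
v(D(x))\le v(P)\quad\text{for some monomial }D(x)\sim P.
\end{equation}
Every monomial $D(x)\sim P$ satisfies $\sum x_i\le\deg P$.

\section{Boundedness of anticanonical models}\label{sec:model}

The aim of this section is Theorem \ref{thm:base}.

\subsection{Comparison of Calabi--Yau boundaries}

\begin{prop}\label{prop:compare}
There is $C=C(d,\epsilon)$ with the following property. Let $X$ be a normal projective variety of dimension $d$, and let $\Delta,\Delta'\in|-K_X|_\Rr$ with $(X,\Delta)$ $\epsilon$-lc. Then for all $E$ over $X$,
$$|a(E,X,\Delta')-a(E,X,\Delta)|\le C\,a(E,X,\Delta).$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:rational} we may assume that $\Delta\in|-K_X|_\Qq$. The claim says that the two divisors $\Delta\pm\frac1C(\Delta'-\Delta)$ have non-negative log discrepancies. This can be checked on the cover $\nu\colon F\times Y\to X$ of Theorem \ref{thm:MW}, and $(F\times Y,\nu^*\Delta)$ is again $\epsilon$-lc \cite[Proposition 5.20]{KM98}.

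The restriction of $\nu^*\Delta'$ to a general fiber $\{x\}\times Y$ is effective and $\Rr$-linearly trivial, hence zero. So $\nu^*\Delta'$ is the pullback of a divisor $\Delta'_F$ on $F$. Restricting to a general $F\times\{y\}$ shows that $\Delta_F,\Delta_F'\in|-K_F|_\Rr$ and that $(F,\Delta_F)$ is $\epsilon$-lc. Since $Y$ is klt, it suffices to prove the claim on $F$.

We may thus assume that $X$ is rationally connected. Log discrepancies of members of $|-K_X|_\Rr$ are invariant under isomorphisms in codimension one. By Theorem \ref{thm:birkar}(2) we may therefore assume that $X$ has a very ample divisor of bounded volume. Both $\Delta$ and $\Delta'$ have degree $\deg(-K_X)$, so Lemma \ref{lem:order}, applied to $\Delta'-\Delta$, finishes the proof.
\end{proof}

\subsection{The anticanonical model}

\noindent\textbf{Notation $(\star)$.} Let $X$ be a $\Qq$-factorial projective variety of dimension $d$ satisfying $(\mathrm I_m)$, with $e:=\kappa(-K_X)\ge1$. Fix $\Delta\in|-K_X|_\Rr$ with $(X,\Delta)$ $\epsilon$-lc, and put $a(E)=a(E,X,\Delta)$. Choose $\Omega$ with $m\Omega\in|-mK_X|$, and set
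$$R_k=\{g\in\Cc(X)^*\mid\dv g+k\Omega\ge0\}\cup\{0\}.$$
If $\Delta_0\in|-K_X|_\Qq$ is klt and $t>0$ is small and rational, then $(X,(1+t)\Delta_0)$ is klt and $K_X+(1+t)\Delta_0\sim_\Qq t\Omega$. So $\bigoplus R_k$ is finitely generated \cite[Corollary 1.1.2]{BCHM10}.

Let $W=\operatorname{Proj}\bigoplus R_k$. This is a normal variety of dimension $e$ with $\Cc(W)\subseteq\Cc(X)$. The constant function $1$ defines an ample $\Qq$-divisor $L\ge0$ on $W$ such that $R_k=H^0(W,kL)$ for all sufficiently divisible $k$. By $(\mathrm I_m)$, the space $R_m$ contains $1$ and $e$ algebraically independent functions. Hence $\dim R_{mj}\ge\binom{j+e}{e}$, and
\begin{equation}\label{eq:vol}
L^e\ge m^{-e}.
\end{equation}

For a prime divisor $E$ over $X$, let $v_E$ be the restriction of $\ord_E$ to $\Cc(W)$. If $v_E$ is trivial, we call $E$ \emph{horizontal}. Otherwise $v_E=m_E\ord_P$ for a positive integer $m_E$ and a prime divisor $P$ over $W$, and we say that $E$ \emph{lies over} $P$. We put
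$$b(P)=\inf\{a(E)/m_E\mid E\text{ lies over }P\}.$$
The letter $S$ always denotes a prime divisor on $X$ itself.

\begin{lem}\label{lem:model}
With notation $(\star)$, the following hold.
\begin{enumerate}
\item $v_S(L)\le\mult_S\Omega$ for every $S$.
\item Over each prime divisor $P$ on $W$ lies some $S$ with $v_S(L)=\mult_S\Omega$.
\item A function $g\in\Cc(X)$ with no pole along any horizontal $S$ belongs to $\Cc(W)$. In particular $\Cc(W)$ is algebraically closed in $\Cc(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
All degrees $k,k'$ below are sufficiently divisible. Since $|kL|$ is free,
$$v_S(kL)=-\min_{g\in R_k}\ord_Sg\le k\mult_S\Omega,$$
which is (1). For $0\ne h\in R_{k'}$ put $Z_h=\dv_Wh+k'L\ge0$. Then
\begin{equation}\label{eq:h}
\ord_Sh+k'\mult_S\Omega=v_S(Z_h)+k'(\mult_S\Omega-v_S(L)),
\end{equation}
and both terms on the right are non-negative.

For (2), choose $g\in\Cc(W)$ such that $\dv_Wg+kL+P$ is effective and does not contain $P$. Only finitely many $S$ satisfy $\ord_Sg+k\mult_S\Omega<0$, and by (1) their centers on $W$ are contained in $P$. Choose $h$ such that $Z_h$ does not contain $P$, but contains those of these centers which are different from $P$. If (2) fails, then \eqref{eq:h} is positive for each of these $S$. Thus $gh^j\in R_{k+jk'}$ for large $j$. But $gh^j$ has a pole along $P$ as a section of $(k+jk')L$, a contradiction.

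For (3), choose $h$ such that $Z_h$ contains the centers of all polar divisors of $g$. By \eqref{eq:h}, $gh^j\in R_{jk'}\subseteq\Cc(W)$ for large $j$.
\end{proof}

For $G'=L+\sum t_i\dv_Wg_i$ define $\Delta_{G'}=\Omega+\sum t_i\dv_Xg_i$. Then
\begin{equation}\label{eq:affine}
a(E,X,\Delta_{G'})=a_0(E)-v_E(G'),\qquad a_0(E):=a(E,X,\Omega)+v_E(L).
\end{equation}
Lemma \ref{lem:model}(1) says that $a_0(S)\le1$. So $G'\mapsto\Delta_{G'}$ maps $|L|_\Rr$ to $|-K_X|_\Rr$. It maps $|L|_\Qq$ onto $|-K_X|_\Qq$ by construction, so it is surjective by Lemma \ref{lem:rational}. From now on we write $\Delta=\Delta_G$.

For each $E$, some member of $|L|_\Qq$ has $v_E=0$. Thus Proposition \ref{prop:compare} gives a constant $C_0=C_0(d,\epsilon)$ such that
\begin{equation}\label{eq:alpha}
a(E)\le a_0(E)\le C_0\,a(E),\qquad v_E(G')\le C_0\,a(E)\quad\text{for all }G'\in|L|_\Rr .
\end{equation}
In particular $\ord_PG'\le C_0\,b(P)$ for all $P$ over $W$.

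\begin{thm}\label{thm:base}
There are $\delta>0$ and a multiple $r$ of $m$, depending only on $d,m,\epsilon$, such that the following hold with notation $(\star)$.
\begin{enumerate}
\item For each $0<\theta\le\frac12$ there is $\Theta\in|-K_W|_\Qq$ which dominates an effective ample $\Qq$-divisor and satisfies
$$|a(P,W,\Theta)-b(P)|\le\theta\,b(P)\quad\text{for all }P\text{ over }W.$$
\item Every such pair $(W,\Theta)$ is $\delta$-lc. In particular $W$ is bounded.
\item The pullback of $rL$ to every birational model over $W$ is integral, and $ra_0(E)\in\Zz$ for all $E$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $\Delta_0=\Delta_{G_0}$ from Lemma \ref{lem:rational}, with $\theta/2$ in place of $\theta$. Resolve $X\dashrightarrow W$ to a morphism $f\colon Y\to T$ of smooth projective varieties, such that the crepant pullback $B_Y$ of $\Delta_0$ has snc support. The divisor $\lceil-B_Y\rceil$ is effective and exceptional over $X$. By Lemma \ref{lem:model}(3), $f$ is a contraction and $f_*\Oo_Y(\lceil-B_Y\rceil)$ has rank one. Theorem \ref{thm:ambro} gives $\pi\colon T'\to W$ and divisors $B',M'$. The function $b_0(P)=a(P,T',B')$ is positive and satisfies $|b_0-b|\le\frac\theta2b$.

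Choose a rational $0<\tau\le\frac12$ with $\tau C_0\le\frac\theta2$. The divisor $M'+\tau\pi^*G_0$ is nef and big. So it is $\Qq$-linearly equivalent to $A_j+\frac1jN_0$ for all large $j$, where $N_0\ge0$ is fixed and $A_j$ is ample. Taking $j$ large and $A_j$ general, we find $N\in|M'+\tau\pi^*G_0|_\Qq$ with $\ord_PN\le\frac\theta2b(P)$ for all $P$. Put
$$\Theta=\pi_*(B'-\tau\pi^*G_0+N).$$
Then $K_W+\Theta\sim_\Qq0$ and
$$a(P,W,\Theta)=b_0(P)+\tau\ord_PG_0-\ord_PN,$$
which gives the required estimate. If $P$ is on $W$ and $S$ is as in Lemma \ref{lem:model}(2), then $b_0(P)\le1/m_S-\mult_PG_0$ by \eqref{eq:affine}. Hence
\begin{equation}\label{eq:mult}
a(P,W,\Theta)\le\frac1{m_S}-\frac12\mult_PG_0 .
\end{equation}
In particular $\Theta\ge\frac12G_0$.

(2) By (1) and \eqref{eq:alpha},
\begin{equation}\label{eq:alphaW}
\ord_PG'\le2C_0\,a(P,W,\Theta)\quad\text{for all }P\text{ and all }G'\in|L|_\Rr .
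\end{equation}
Let $P$ be a prime divisor on a resolution of $W$, and put $c=a(P,W,\Theta)$. At a general point $x\in P$ choose coordinates of which the first defines $P$. Let $u$ be the monomial valuation with weights $(1/c,1,\dots,1)$. It is a multiple of a divisorial valuation, and its log discrepancy with respect to $(W,\Theta)$ is $e$. By \eqref{eq:alphaW}, $H^0(W,kL)$ injects into $\Oo_x/\{u>2C_0ek\}$. Comparing dimensions as $k\to\infty$ gives $L^e\le c\,(2C_0e)^e$. By \eqref{eq:vol}, we have $c\ge\delta:=(2C_0dm)^{-d}$. Boundedness follows from Theorem \ref{thm:birkar}(1).

(3) For $P$ and $S$ as in \eqref{eq:mult}, we have $m_S\le1/\delta$ and $\mult_PL=\mult_S\Omega/m_S$. So a bounded multiple of $L$ is integral. By Lemma \ref{lem:cox}(3), a further bounded multiple is Cartier on a small $\Qq$-factorialization of $W$. Finally $m\,a(E,X,\Omega)\in\Zz$, because $m(K_X+\Omega)\sim0$.
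\end{proof}

\section{Reduction to finitely many linear problems}\label{sec:monomial}

Keep notation $(\star)$ and the integer $r$, and fix $0<\gamma\le\frac1{2r}$. We call a divisor $E$ over $X$ \emph{critical} if $a(E)\le1-\gamma$. We identify $L$ and the members of $|L|_\Rr$ with their pullbacks to models over $W$.

\begin{prop}\label{prop:V}
There are a birational morphism $V\to W$ with $V$ projective and $\Qq$-factorial, a very ample divisor on $V$, distinct prime divisors $D_1,\dots,D_s$ on $V$ satisfying \eqref{eq:monomial}, and a vector $\ell\in\Zz^s_{\ge0}$ with $rL\sim D(\ell)$, such that the following hold.
\begin{enumerate}
\item The triple $(s,\Lambda,\ell)$, where $\Lambda=\{x\in\Zz^s\mid D(x)\sim0\}$, belongs to a finite set. Moreover $\deg L\le C$.
\item For all $E$ over $X$ and all prime divisors $P$ on $V$,
$$v_E(P)\le C\,a(E)\deg P,\qquad v_E(D_i)\le C\,a(E).$$
\item Each critical divisor is horizontal or lies over some $D_i$. Each component of $\Delta$ is horizontal or lies over a prime divisor on $V$.
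\item Let $P\ne D_1,\dots,D_s$ be a prime divisor on $V$. Then $\mult_PG<\gamma$. If $S$ lies over $P$, then $\mult_S\Delta_{G'}=\mult_PG'$ for all $G'\in|L|_\Rr$.
\end{enumerate}
The finite set and the constant $C\ge1$ depend only on $d,m,\epsilon,\gamma$.
\end{prop}

\begin{proof}
Since $(X,\Delta)$ is klt, only finitely many $E$ have $a(E)<1$. Choose $\theta\le\gamma/2$ with $(1+\theta)a(E)<1$ for all of them, and take $\Theta$ from Theorem \ref{thm:base}. If such an $E$ lies over $P$, then $a(P,W,\Theta)<1$. By \cite[Corollary 1.4.3]{BCHM10} there is a $\Qq$-factorial model $V\to W$ which extracts exactly those $P$ of this kind that are not on $W$. The crepant pullback $\Theta_V$ is effective and contains every exceptional divisor, so it is big. Thus Lemmas \ref{lem:order} and \ref{lem:cox} apply to $(V,\Theta_V)$, with constants independent of $\theta$.

A prime divisor $P$ on $V$ with $b(P)\le1-\gamma$ has coefficient at least $\gamma/2$ in $\Theta_V$. As $\deg\Theta_V$ is bounded, so are the number and the degrees of these $P$. Add them to the list $D_i$ of Lemma \ref{lem:cox}. Each is linearly equivalent to a monomial with bounded exponents, so the new lattice $\Lambda$ still belongs to a finite set.

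Since $rL$ is effective and integral, it is linearly equivalent to a monomial $D(\ell)$. By \eqref{eq:alphaW} we have $\ell_i\le2C_0r$. This proves (1). If $E$ lies over $P'$, then $m_E\,a(P',V,\Theta_V)\le2a(E)$, so (2) follows from Lemma \ref{lem:order}. Part (3) holds by construction.

An exceptional divisor of $V\to W$ does not move, so it is one of the $D_i$. Hence $P$ in (4) is a divisor on $W$, and some $S$ lies over it. Every such $S$ satisfies
$$1-\gamma<b(P)\le a(S)/m_S\le a_0(S)/m_S .$$
Since $a_0(S)\le1$ and $ra_0(S)\in\Zz$, this forces $m_S=1$ and $a_0(S)=1$. Now (4) follows from \eqref{eq:affine}.
\end{proof}

\begin{lem}\label{lem:round}
There are a multiple $q$ of $r$ and a number $0<\eta_0\le\frac14$, depending only on $d,m,\epsilon,\gamma$, with the following properties.
\begin{enumerate}
\item If $D(y)\sim_\Rr L$, $n\in q\Zz$, $k\in q\Zz^s$ and $\|k-ny\|\le\eta_0$, then $D(k)\sim nL$.
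\item If $\|x\|\le\eta_0$, then $|v_E(D(x))|\le\frac\epsilon2a(E)$ for all $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t>0$ be an integer which kills the torsion of the finitely many groups $\Zz^s/\Lambda$, and put $q=rt$. The vector $\frac1t(k-\frac nr\ell)$ is integral, and its distance from the rational subspace $\Lambda\otimes\Rr$ is at most $\eta_0$. For small $\eta_0$ it lies in this subspace. Its class in $\Zz^s/\Lambda$ is then torsion, so $k-\frac nr\ell\in\Lambda$. This proves (1). Part (2) follows from Proposition \ref{prop:V}(2).
\end{proof}

\begin{lem}\label{lem:integral}
Let $n$ be a positive multiple of $r$ with $\lceil n\epsilon\rceil-n\epsilon<\frac12$. Let $nG'\in|nL|$ and $B'=\Delta_{G'}$. Then $nB'\in|-nK_X|$, and the following hold.
\begin{enumerate}
\item If $n\,a(E,X,B')\ge n\epsilon-\frac12$, then $a(E,X,B')\ge\epsilon$.
\item If $c\le1-\epsilon$ and $n\mult_SB'\ge nc-\frac\epsilon2$, then $n\mult_SB'\ge\lfloor(n+1)c\rfloor$.
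\end{enumerate}
\end{lem}

\begin{proof}
We have $nB'\sim n\Omega\sim-nK_X$, so $n\,a(E,X,B')$ and $n\mult_SB'$ are integers. They are larger than $\lceil n\epsilon\rceil-1$ and $(n+1)c-1$ respectively.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Diophantine approximation}

Fix a positive integer $q$. We write $[\xi]$ for a multiple of $q$ nearest to $\xi\in\Rr$, and apply this to vectors coordinatewise. Part (2) below is the approximation with prescribed direction used in \cite{HLS19} and \cite[Section 6.1]{CH21}.

\begin{lem}\label{lem:dioph}
Fix positive integers $h,n_0$ and real numbers $\epsilon$ and $0<\eta<\frac12$.
\begin{enumerate}
\item There is $N$ such that for all $\xi\in\Rr^h$ some $n\in q\Zz\cap[n_0,N]$ satisfies
$$\|n\xi-[n\xi]\|<\eta,\qquad\lceil n\epsilon\rceil-n\epsilon<\eta .$$
\item Let $\Xi_0\subseteq\Xi$ be finite sets of real numbers. Assume that no non-trivial combination of the irrational elements of $\Xi_0$ with coefficients in $\Qq_{\ge0}$ is rational. Then some $n\in q\Zz$ with $n\ge n_0$ satisfies $|n\xi-[n\xi]|<\eta$ for all $\xi\in\Xi$, and $n\xi\le[n\xi]$ for all $\xi\in\Xi_0$.
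\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose multiples $n_1<n_2<\cdots$ of $qn_0$ such that the fractional parts $\{n_j\epsilon\}$ are non-increasing and less than $\eta$. Among the first $\lceil2q/\eta\rceil^h+1$ of the points $n_j\xi\in(\Rr/q\Zz)^h$, two are at distance less than $\eta$. The positive difference of the corresponding $n_j$ is the required $n$.

(2) Choose $\omega\in\Rr^c$ such that $1,\omega_1,\dots,\omega_c$ are linearly independent over $\Qq$ and each $\xi\in\Xi$ equals $\xi'+\bar\xi\cdot\omega$ with $\xi'\in\Qq$ and $\bar\xi\in\Zz^c$. By assumption, the origin is not in the convex hull of the non-zero $\bar\xi$ with $\xi\in\Xi_0$. So there is a non-empty open set of $t\in\Rr^c$ such that $\bar\xi\cdot t<0$ for these $\xi$, and $|\bar\xi\cdot t|<\eta$ for all $\xi\in\Xi$. By Kronecker's theorem, $n\omega$ is congruent modulo $q\Zz^c$ to such a $t$ for some positive multiple $n$ of $qn_0$ with all $n\xi'\in q\Zz$.
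\end{proof}

\subsection{Common reductions}\label{sub:common}

Let $\Delta$ be an $(\epsilon,\Rr)$-complement of $(X,B)$. Passing to a small $\Qq$-factorialization, we may assume that $X$ is $\Qq$-factorial.

If $\kappa(-K_X)=0$, then $|-K_X|_\Rr$ has only one member by Lemma \ref{lem:rational}. Thus $m\Delta\in|-mK_X|$, and $\Delta\ge B$ is an $(\epsilon,n)$-complement for every multiple $n$ of $m$.

We may therefore use notation $(\star)$. In particular $\Delta\ne0$ and $\epsilon<1$. Fix $0<\gamma\le\frac1{2r}$ with $(1-\gamma)^2\ge\epsilon$. For Theorem \ref{thm:dcc} we also take $\gamma$ no larger than any positive element of $\Gamma$. Let $V,D_i,C,q,\eta_0$ be as in Section \ref{sec:monomial}. Replacing $q$ by a multiple, we assume that $p\mid q$ and $q>C+1$. Fix an integer
$$n_0\ge\max\Big\{\frac1{1-\epsilon},\ \frac{2(C^2+1)}\gamma\Big\}.$$

\subsection{Proof of Theorem \ref{thm:main}}

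\textbf{Step 1.} We merge the small components of $G$. Write
$$G=D(y)+\sum_{P\in\mathcal T}g_PP,$$
where $\mathcal T$ is the set of components different from the $D_i$. Call $g_P\deg P$ the \emph{mass} of $P$. The total mass is at most $C$. So $\mathcal T$ can be divided into at most $4C+1$ groups, each of which is a single component or has mass at most $\frac12$.

Put $\theta=\gamma/(4C)$. Fix a finite set $\mathcal W\subseteq\Rr_{\ge0}^s$, depending only on $s,C,\gamma$, which contains the unit vectors and has a point within distance $\theta$ of each point of $[0,C]^s$. For $P\in\mathcal T$ and $w\in\mathcal W$, choose a monomial $D(x^{P,w})\sim P$ which minimizes $w\cdot x$. For each group $T$ put
$$\lambda^{T,w}=\sum_{P\in T}g_P\,x^{P,w}\in\Rr_{\ge0}^s.$$
Its coordinates are at most the mass of $T$.

\medskip
\textbf{Step 2.} We choose $n$ and construct a member of $|nL|$ for each $w$. Put $\eta=\eta_0/(4C+2)$. Apply Lemma \ref{lem:dioph}(1) to the list which consists of the coordinates of $y$, the coordinates of all $\lambda^{T,w}$, and the numbers $g_P$ for the groups $\{P\}$ with one element. This list has bounded length. We obtain a bounded $n\ge n_0$ divisible by $q$.

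Put $k_P=\lfloor(n+1)g_P\rfloor$. We claim that for all $T,w,i$,
\begin{equation}\label{eq:merge}
\sum_{P\in T}k_P\,x_i^{P,w}\le[n\lambda_i^{T,w}].
\end{equation}
Write $\lambda=\lambda_i^{T,w}$. The left-hand side is an integer, and it is at most $(n+1)\lambda<[n\lambda]+\eta+\lambda$. This proves the claim if $T$ has mass at most $\frac12$.

Suppose that $T=\{P\}$. If $k_P\le ng_P$, the left-hand side is at most $n\lambda<[n\lambda]+\eta$, and we are done. Otherwise
$$[ng_P]-\eta<k_P<[ng_P]+\eta+\gamma$$
by Proposition \ref{prop:V}(4), so $k_P=[ng_P]$. Both sides of \eqref{eq:merge} are then multiples of $q$, and $\eta+\lambda<q$. This proves the claim.

Put $\rho_{P,w}=P-D(x^{P,w})\sim0$, and define $G_w$ by
$$nG_w=D\Big([ny]+\sum_T[n\lambda^{T,w}]\Big)+\sum_{P\in\mathcal T}k_P\,\rho_{P,w}.$$
By \eqref{eq:merge},
\begin{equation}\label{eq:lower}
nG_w\ge D([ny])+\sum_{P\in\mathcal T}k_PP\ge0 .
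\end{equation}
Since $G=D(y+\sum_T\lambda^{T,w})+\sum_P g_P\rho_{P,w}$, Lemma \ref{lem:round}(1) gives $nG_w\in|nL|$. Moreover
\begin{equation}\label{eq:diff}
nG_w-nG=D(z_w)+\sum_{P\in\mathcal T}(k_P-ng_P)\rho_{P,w},\qquad\|z_w\|\le\eta_0 .
\end{equation}
Let $B_w=\Delta_{G_w}$. Then $nB_w\in|-nK_X|$ by Lemma \ref{lem:integral}.

\medskip
\textbf{Step 3.} We show that $nB_w\ge\lfloor(n+1)\Delta\rfloor$ for every $w$. Let $S$ be a component of $\Delta$, with coefficient $c\le1-\epsilon$.

If $S$ is horizontal, then $\mult_SB_w=c$. If $S$ lies over some $D_i$, then $n\mult_SB_w\ge nc-\frac\epsilon2$ by \eqref{eq:affine}, \eqref{eq:lower} and Lemma \ref{lem:round}(2). In both cases Lemma \ref{lem:integral}(2) applies. In the remaining case, Proposition \ref{prop:V}(3) and (4) show that $S$ lies over some $P\in\mathcal T$, that $c=g_P$, and that $n\mult_SB_w=k_P=\lfloor(n+1)c\rfloor$.

\medskip
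\textbf{Step 4.} For each $E$ over $X$ we find $w$ with $a(E,X,B_w)\ge\epsilon$. If $E$ is horizontal, then $a(E,X,B_w)=a(E)$ for every $w$.

Suppose that $E$ is critical and lies over $D_j$. Let $w$ be the $j$-th unit vector. Applying \eqref{eq:monomial} to $\ord_{D_j}$ gives $x_j^{P,w}=0$, so $v_E(\rho_{P,w})=0$ for all $P\in\mathcal T$. By \eqref{eq:diff} and Lemma \ref{lem:round}(2),
$$n\,a(E,X,B_w)\ge n\,a(E)-\tfrac12\ge n\epsilon-\tfrac12 .$$
Lemma \ref{lem:integral}(1) gives $a(E,X,B_w)\ge\epsilon$.

Suppose that $E$ is not critical. The vector $u=(v_E(D_i)/a(E))_i$ lies in $[0,C]^s$. Choose $w\in\mathcal W$ with $\|w-u\|\le\theta$. Every monomial $D(x)\sim P$ satisfies
$$u\cdot x^{P,w}\le w\cdot x^{P,w}+\theta\deg P\le w\cdot x+\theta\deg P\le u\cdot x+2\theta\deg P.$$
By \eqref{eq:monomial} and Proposition \ref{prop:V}(2) we get
$$-2\theta\,a(E)\deg P\le v_E(\rho_{P,w})\le C\,a(E)\deg P .$$
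Also $-ng_P\le k_P-ng_P\le g_P$. Hence \eqref{eq:diff} gives
$$n\big(v_E(G_w)-v_E(G)\big)\le\big(1+(2n\theta+C)C\big)a(E)\le n\gamma\,a(E).$$
Therefore $a(E,X,B_w)\ge(1-\gamma)a(E)\ge(1-\gamma)^2\ge\epsilon$.

By Steps 3 and 4, Lemma \ref{lem:one} applies with $Q=\lfloor(n+1)B\rfloor$. It gives an $(\epsilon,n)$-complement of $(X,B)$. \qed

\subsection{Proofs of Theorem \ref{thm:dcc} and Corollary \ref{cor:iff}}

\begin{proof}[Proof of Theorem \ref{thm:dcc}]
We keep the setting of Section \ref{sub:common}.

\textbf{Step 1.} We express the condition $\Delta_{G'}\ge B$ on $V$. By the choice of $\gamma$, every component $S$ of $B$ is critical, so it is horizontal or lies over some $D_i$. Let $\beta_i$ be the maximum of $0$ and the numbers
$$\frac{\mult_SB-1+a_0(S)}{m_S},$$
where $S$ runs through the components of $B$ over $D_i$. By \eqref{eq:affine}, a divisor $G'\in|L|_\Rr$ satisfies $\Delta_{G'}\ge B$ if and only if $G'\ge D(\beta)$. In particular $G\ge D(\beta)$.

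A critical divisor $E$ over $D_i$ has $m_E=v_E(D_i)\le C$. So the $\beta_i$ belong to the compact DCC set
$$\Gamma'=\{0\}\cup\Big\{\frac{t-j/r}{k}\ge0\ \Big|\ t\in\bar\Gamma,\ j,k\in\Zz,\ 0\le j\le r,\ 1\le k\le C\Big\}.$$
Consider the polytope
$$Y(\beta)=\{y\in\Rr^s\mid y\ge\beta,\ y-\ell/r\in\Lambda\otimes\Rr\}.$$
It depends only on $\beta$ and $(s,\Lambda,\ell)$, and it is compact because the $D_i$ have positive degree. Given $E$, replace each component of $G$ other than the $D_i$ by a monomial as in \eqref{eq:monomial}. This produces a point
\begin{equation}\label{eq:point}
y\in Y(\beta)\quad\text{with}\quad a_0(E)-v_E(D(y))\ge a(E).
\end{equation}

\textbf{Step 2.} We replace $\beta$ by one of finitely many vectors. Fix $(s,\Lambda,\ell)$, a point $\beta^*\in(\Gamma')^s$, and $\sigma>0$. There is a neighborhood $U$ of $\beta^*$ in $(\Gamma')^s$ such that for $\beta\in U$ we have $\beta\le\beta^*$, and each point of $Y(\beta)$ is within distance $\sigma$ of a point of $Y(\beta^*)$. The first property holds by the DCC, and the second by the compactness of $Y(0)$.

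Suppose that our vector $\beta$ lies in $U$. By \eqref{eq:point} and Proposition \ref{prop:V}(2), for each $E$ there is a vertex $y^E$ of $Y(\beta^*)$ with
$$a^*(E):=a_0(E)-v_E(D(y^E))\ge(1-sC\sigma)\,a(E).$$
For critical $E$, the number $a^*(E)$ belongs to a finite set determined by $\beta^*$ and the fixed data. Indeed, $a_0(E)\in\frac1r\Zz\cap[0,C_0]$, and $v_E(D(y^E))$ is either $0$ or $m_Ey^E_j$ with $m_E\le C$. We can thus choose $\sigma$, depending only on $\beta^*$ and the fixed data, such that
\begin{equation}\label{eq:star}
a^*(E)\ge\epsilon\ \text{ for critical }E,\qquad a^*(E)\ge(1-\tfrac\gamma2)\,a(E)\ \text{ for all }E .
\end{equation}
Finitely many of the resulting neighborhoods cover $(\Gamma')^s$, and there are finitely many triples $(s,\Lambda,\ell)$. Let $\Xi_0$ consist of $\epsilon$ and the coordinates of the centers $\beta^*$ of these neighborhoods. Let $\Xi$ consist of $\Xi_0$ and the coordinates of the vertices of the corresponding polytopes $Y(\beta^*)$. These finite sets depend only on $d,m,\epsilon,\Gamma$.

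\textbf{Step 3.} Apply Lemma \ref{lem:dioph}(1) to the elements of $\Xi$, with $\eta=\eta_0$. This gives an integer $n$ which does not depend on $(X,B)$. For each $E$ put
$$nG_E=D([ny^E]),\qquad B_E=\Delta_{G_E}.$$
Then $nG_E\in|nL|$ by Lemma \ref{lem:round}(1), and $nG_E\ge D([n\beta^*])$. By Lemma \ref{lem:round}(2), each component $S$ of $B$ satisfies $n\mult_SB_E\ge n\mult_SB-\frac\epsilon2$. So $nB_E\ge\lfloor(n+1)B\rfloor$ by Lemma \ref{lem:integral}(2).

Lemma \ref{lem:round}(2) also gives
$$n\,a(E,X,B_E)\ge n\,a^*(E)-\tfrac12a(E).$$
If $E$ is critical, then $a(E,X,B_E)\ge\epsilon$ by \eqref{eq:star} and Lemma \ref{lem:integral}(1). Otherwise $a(E,X,B_E)\ge(1-\gamma)a(E)\ge\epsilon$, since $n\ge1/\gamma$. Lemma \ref{lem:one} now gives an $(\epsilon,n)$-complement.

Finally assume \eqref{eq:span}. Modulo $\Qq$, each irrational element of $\Xi_0$ is a positive rational multiple of an irrational element of $\bar\Gamma\cup\{\epsilon\}$. So we may choose $n$ by Lemma \ref{lem:dioph}(2) instead. Since $\epsilon\in\Xi_0$, we still have $\lceil n\epsilon\rceil-n\epsilon<\eta_0$. Now $[n\beta^*]\ge n\beta^*\ge n\beta$, so $B_E\ge B$ for all $E$. We conclude by Lemma \ref{lem:one} with $Q=\lceil nB\rceil\ge\lfloor(n+1)B\rfloor$.
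\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Clearly (1) implies (2), and (3) implies (1) by Theorem \ref{thm:main}. For the last implication we use the following special case of \cite{HuLS26}. There is $k=k(d)$ such that, if $Y$ is smooth and projective of dimension $d$, and $T$ is a reduced snc divisor with $\kappa(K_Y+T)\ge0$, then $|k(K_Y+T)|$ is not empty and defines the Iitaka fibration.

Let $(X,\Omega)$ be as in (2). We may assume that $X$ is $\Qq$-factorial. Take a log resolution $\mu\colon Y\to X$. Let $T$ be the reduced sum of the exceptional divisors and the components of the strict transform of $\Omega$. Then
$$n(K_Y+T)\sim nF,\qquad F=\sum_{E\subseteq T}a(E,X,\Omega)E.$$
Since $F$ has support $T$, we have $\kappa(K_Y+T)=\kappa(\Omega)=\kappa(-K_X)$. Moreover $\mu_*F\le n\Omega$, so
$$H^0(Y,knF)\subseteq H^0(X,kn^2\Omega)\cong H^0(X,-kn^2K_X).$$
Thus $X$ satisfies $(\mathrm I_m)$ with $m=kn^2$.
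\end{proof}

\section{Examples and an open problem}\label{sec:examples}

The first example shows why multiple fibers over divisors do not suffice in higher dimensions.

\begin{ex}\label{ex:codim2}
Let $k$ be an odd prime. Let $\mu_k$ act on an elliptic curve $A$ by a translation of order $k$, and on $\Pp^2$ with weights $(0,1,2)$. The threefold $X=(A\times\Pp^2)/\mu_k$ is smooth and $-K_X$ is semiample. So $(X,0)$ is $(\epsilon,\Rr)$-complementary for every $\epsilon<1$. Its anticanonical fibration $X\to\Pp^2/\mu_k$ is smooth outside three points of the base.

The space $H^0(X,-nK_X)$ is spanned by the invariant characters in the moment triangle of $-nK_{\Pp^2}$. This triangle has area $9n^2/2$, and the invariant characters form a lattice of index $k$. If $9n^2<k$, those in the triangle therefore lie on a line through the origin. A toric valuation which annihilates this line has log discrepancy zero for every member of $\frac1n|-nK_X|$. So $X$ has no klt $n$-complement when $9n^2<k$.
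\end{ex}

Over a base of positive dimension, a hypothesis on multiplicities is needed even when $-K_X$ is relatively big. That \cite[Conjecture 1.1]{CH21} fails without one follows from the counterexample of Nakamura and Shibata to the index conjecture \cite{NS26}. The next example is modeled on their quotient construction.

\begin{ex}\label{ex:relative}
Let $\mu_k$ act on $A$ as above, and let $H$ be the pullback of an ample divisor on $A/\mu_k$. Let $T=\Pp_A(\Oo\oplus\Oo(H))$, with negative section $T_0$ and positive section $T_\infty$. Let $\mu_k$ scale the coordinate $t$ of $\mathbb A^1$, and consider
$$X=(T\times\mathbb A^1)/\mu_k\longrightarrow Z=\mathbb A^1/\mu_k.$$
The threefold $X$ is smooth and $-K_X$ is big over $Z$. The image of $(T_0+T_\infty)\times\mathbb A^1$ is a Calabi--Yau boundary for which all divisors over $0\in Z$ have log discrepancy at least $1$.

Let $y$ be a fiber coordinate vanishing on $T_0$, and let $\partial$ be a non-zero vector field on $A$. Near the central fiber, a section of $-nK_X$ has the form
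$$\sum_{j\ge0,\ l\ge-n}c_{jl}\,y^jt^l\,(\partial\wedge y\partial_y\wedge t\partial_t)^{\otimes n},\qquad c_{jl}\in H^0(A,jH).$$
Invariance forces $k\mid l$ when $j=0$. If $n<k$, every term therefore has $nj+l\ge0$. The valuation with weights $(n,1)$ on $(y,t)$ then has log discrepancy at most $0$ for the corresponding boundary. So no $n$-complement with $n<k$ is klt over $0$.
\end{ex}

In both examples even klt complements are unbounded. Corollary \ref{cor:iff} says that for projective pairs this is the only obstruction. One would like the same statement over any base, with relative complements defined as in \cite{CH21}.

\begin{problem}\label{prob:relative}
Fix $d,m,p$, a real number $\epsilon>0$, and a DCC set $\Gamma\subseteq[0,1]$. Let $(X/Z\ni z,B)$ be a $d$-dimensional $(\epsilon,\Rr)$-complementary pair with coefficients in $\Gamma$. Assume that, over a neighborhood of $z$, some klt pair $(X,\Omega)$ satisfies $m(K_X+\Omega)\sim0$. Does $(X/Z\ni z,B)$ have an $(\epsilon,n)$-complement for a multiple $n$ of $p$ depending only on the fixed data?
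\end{problem}

Theorem \ref{thm:dcc} answers this when $Z$ is a point. Our proof does not extend to the general case, because relative anticanonical models are not bounded. This is already seen for Du Val singularities of type $A$.

\end{document}
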